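\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Supp}{\operatorname{Supp}}

\title[A short construction of multiple zeta value cycles]
{Multiple zeta value cycles over $\PP^1$ minus $3$ points: a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soud\`eres attached to every Lyndon word of length at least $2$ in two letters a
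pair of algebraic cycles over $\PP^1\setminus\{0,1,\infty\}$. They extend to
equidimensional cycles over $\A^1$, with empty fiber at $0$ and at $1$
respectively, and their boundaries obey a quadratic system governed by Ihara's
special derivations. We give a short proof of this theorem.

We recognize the system as a flatness condition on one derivation of a free
algebra, so that its compatibility is the Bianchi identity. We then solve it over
the field $\Q(x)$, where a closed family of cycles with an empty fiber is the
boundary of its own total space. We also show that the cycles in each of the two
families are linearly independent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{General goals}
To write down a mixed Tate motive in the sense of Bloch and Kriz, one needs
algebraic cycles whose boundaries are sums of products of cycles of lower weight.
The main theorem of \cite{Sou12} (Theorem 5.8 there) provides such cycles over
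$X=\PP^1_\Q\setminus\{0,1,\infty\}$, in a form that can be specialized at the
point $1$. Our goal is a short and self-contained proof of that theorem.

Apart from elementary properties of dimension and of proper intersections, we quote
two facts. The cycle complex of a \emph{field} is a commutative differential graded
algebra (cdga), and the Lyndon brackets form a basis of the free Lie algebra. No
result of \cite{Sou12} is used.

\subsection{Multiple polylogarithms and algebraic cycles}
For $k_1\geq2$, the value at $z=1$ of the series
\[
Li_{k_1,\dots,k_m}(z)=\sum_{n_1>\dots>n_m>0}
\frac{z^{n_1}}{n_1^{k_1}\cdots n_m^{k_m}}
\]
is a multiple zeta value. Bloch and Kriz \cite{BK94} found cycles corresponding to
the case $m=1$, extending a cycle of Totaro \cite{Tot92}. Gangl, Goncharov and
Levin \cite{GGL09}, and Furusho and Jafari \cite{FJ05}, treated iterated integrals
under a genericity condition which excludes multiple zeta values in general.
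Jafari's preprint \cite{Jaf08} addresses arbitrary words in $0$ and $1$, with the
differential equations of iterated integrals.

The cycles of \cite{Sou12} are indexed by Lyndon words, and their equations come
from Ihara's special derivations \cite{Iha92}. They are worked out in low weight in
\cite{Sou13a}, and a quasi-finite variant is lifted to the bar construction in
\cite{Sou13b}. Both papers rely on \cite{Sou12} for the existence theorem, and we
know of no other proof of it.

\subsection{Strategy and main result}
The precise form of the following statement is Theorem \ref{main}.

\begin{thma}
For each Lyndon word $W$ of length $p\geq2$ and each $i\in\{0,1\}$, there is a
non-zero cycle $\Lc^i_W$ of codimension $p$ in
$X\times(\PP^1\setminus\{1\})^{2p-1}$ whose closure is equidimensional over $\A^1$
and has empty fiber at $i$. These cycles and their closures solve the system
\eqref{ED0}, \eqref{ED1} below.
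\end{thma}

As in \cite{Sou12}, we argue by induction on $p$. One must show that the right-hand
sides of the system are closed, and then bound them while keeping control of all
the fibers. Each task is settled by one observation.

\emph{The system is a zero-curvature equation.} Gather the unknowns in two Lie
series $A_i=\sum_W\Lc^i_W[W]$ in letters $X_0,X_1$, and extend the boundary
operator to a derivation $\nabla$ by $\nabla X_i=[X_i,A_i]$. The two halves of the
system, which look different, both become
\[
\nabla A_i+A_i^2=0 .
\]
Closedness then follows from two applications of the Leibniz rule. In
\cite[\S4]{Sou12} it is obtained by forming a semi-direct sum of Lie algebras,
dualizing it to a Lie coalgebra, changing basis, and mapping the associated cdga to
the cycles. We need none of these objects. We do not even use that Ihara's bracket
satisfies the Jacobi identity.

\emph{Over $K=\Q(x)$, the base is one more edge of the cube.} The line $\A^1_K$
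with its two points $x$ and $i$ is isomorphic to $\PP^1_K\setminus\{1\}$ with its
two faces $0$ and $\infty$. So the total space of a closed family over $\A^1$ is a
cycle over $K$, whose boundary is the generic fiber minus the fiber at $i$. The
whole induction thus runs in the cycle algebra of the field $K$, and special fibers
enter only through upper bounds on the dimensions of sets. This replaces the four
propositions of \cite[\S5.1]{Sou12}, which construct and compare complexes over
$X$, over $\A^1$ and over a surface, and the extension lemma of
\cite[\S5.2]{Sou12}.

\begin{rem}
The following ideas are borrowed.
\begin{itemize}
\item The system, the induction, and the use of an empty fiber to neutralize a bad
one come from \cite{Sou12}. Our cycles are the ones constructed there, by a
homotopy that goes back to Levine \cite{Lev94}; see Section \ref{sec:conclusion}.
\item Two auxiliary families of cycles over a rational function field, defined
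recursively by means of the coordinate $(t-x)/(t-i)$, already occur in
\cite[\S3]{Jaf08}.
\item Derivations of the form $X_i\mapsto[X_i,A_i]$ are known as tangential
derivations, and flat connections with values in them are studied by Alekseev and
Torossian \cite{AT10}. Solving a flatness equation order by order with the Bianchi
identity is a classical method; compare Chen's formal connections \cite{Che77}.
\end{itemize}
\end{rem}

Here is the plan.
\begin{itemize}
\item Section \ref{sec:complex} fixes the notation for cycles, and Section
\ref{sec:low} describes the first of them.
\item Section \ref{sec:comb} states the system and proves that its right-hand sides
are closed.
\item Section \ref{sec:cycles} contains the geometric step and the proof of the
theorem.
\item Section \ref{sec:conclusion} compares the cycles with the original ones and
relates the two families.
\end{itemize}

\section{The cycle complex over $\PP^1\setminus\{0,1,\infty\}$}\label{sec:complex}

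\subsection{The cycle complex of a field}
Let $\square^n=(\PP^1\setminus\{1\})^n$, with coordinates $u_1,\dots,u_n$. A
\emph{face} is obtained by setting some coordinates, possibly none, equal to $0$ or
$\infty$. Cycles have rational coefficients, and a cycle is \emph{admissible} if
its components meet all faces properly. On admissible cycles put
\[
\partial=\sum_{m=1}^n(-1)^{m-1}(\partial^0_m-\partial^\infty_m),
\]
where $\partial^\varepsilon_m$ is the intersection with $u_m=\varepsilon$. The
group $G_n=(\mathbb Z/2)^n\rtimes\mathfrak S_n$ inverts and permutes the
coordinates. Let $\Alt\in\Q[G_n]$ be the projector for the character that is $-1$
on each transposition and on each inversion of one coordinate.

For a field $k$, let $\N^r_k(p)$ be the space of admissible cycles of codimension
$p$ on $\square^{2p-r}_k$ that are fixed by $\Alt$. We call $r$ the degree and $p$
the weight.

\begin{thm}[{\cite[\S4]{BK94}; see also \cite[\S\S4--5]{Lev94}}]\label{cdga}
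The operator $\partial$ commutes with $\Alt$. With the product
$ZZ'=\Alt(Z\times_kZ')$, the complex
$\N_k=\Q\oplus\bigoplus_{p\geq1}\N_k^\bullet(p)$ is a cdga.
\end{thm}

\subsection{Families of cycles and their fibers}
Let $Y$ be $\A^1=\operatorname{Spec}\Q[x]$ or its open subset $X$. A cycle of
codimension $p$ on $Y\times\square^n$ is \emph{equidimensional} if, for each of its
components $Z$ and each face $F$, every component of $Z\cap(Y\times F)$ dominates
$Y$ and has its non-empty fibers of pure dimension $\dim F-p$. Such a cycle meets
all faces properly. The equidimensional cycles fixed by $\Alt$ form the space
$\N_Y^{eq,\,2p-n}(p)$. The boundary is given by the same formula as above. The
product is $\Alt$ of the fiber product over $Y$, that is, of the external product
pulled back along the diagonal.

From now on $K=\Q(x)$. For a cycle $Z$ on $\square^n_K$, let $\ol Z$ be its closure
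in $\A^1\times\square^n$, taken component by component. A cycle whose components
all dominate $\A^1$ is the closure of its generic fiber. Passing to the generic
fiber is a localization, so it commutes with proper intersections. Two varieties
dominating $\A^1$ are flat over it. Their fiber product is then flat too, so all
its components dominate $\A^1$. Hence
\begin{equation}\label{closure}
\ol Z\cdot\ol{Z'}=\ol{ZZ'}\qquad\text{for all }Z,Z'\in\N_K .
\end{equation}

\begin{defn}
Let $Z$ be a cycle of codimension $p$ on $\square^n_K$. For $c\in\ol\Q$, the
\emph{fiber} $Z|_c$ is the set-theoretic fiber of $\Supp\ol Z$ at $x=c$. We say
that $Z$ is \emph{good at $c$} if
\[
\dim(Z|_c\cap F)\leq\dim F-p\qquad\text{for every face }F,
\]
where $\dim\emptyset=-\infty$. It is \emph{good} if it is good at every
$c\in\ol\Q$.
\end{defn}

Being good at $c$, and having empty fiber at $c$, are conditions on supports. They
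pass to components, and they are preserved by linear combinations and by $\Alt$.
The set $(ZZ')|_c$ is contained in the union of the translates of
$Z|_c\times Z'|_c$ under inversions and permutations. This gives the following
rule.
\begin{itemize}
\item[(P)] If both factors are good at $c$, so is their product. If one factor has
empty fiber at $c$, then the product has empty fiber at $c$, and in particular it
is good there.
\end{itemize}

\section{Low weight examples}\label{sec:low}

\subsection{Weight $1$}
Let $L_0$ and $L_1$ be the images under $\Alt$ of the points $x$ and $1-x$ of
$\square^1_K$. They are closed elements of $\N^1_K(1)$. Both are good at every
$c\neq0,1$. Since the point $1$ is missing from $\square^1$, we have
\[
L_0|_1=\emptyset,\qquad L_1|_0=\emptyset .
\]
We set $L^1_0=L_0$ and $L^0_1=L_1$. In this notation the superscript is always a
point where the fiber is empty.

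\subsection{Weights $2$ and $3$}
This subsection is only an illustration. Up to $\Alt$, the closure of $L_0L_1$ is
the curve $t\mapsto(t;t,1-t)$ in $\A^1\times\square^2$. Turning its base coordinate
into a cube coordinate gives
\[
L^i_{01}=\Alt\Bigl[\,t\mapsto\Bigl(\frac{t-x}{t-i},\,t,\,1-t\Bigr)\Bigr]
\in\N^1_K(2),\qquad i=0,1 .
\]
This curve meets a proper face of $\square^3_K$ only at $t=x$, so
$\partial L^i_{01}=L_0L_1$. For $i=0$ it is Totaro's cycle. In weight $3$, the
product $L^0_{01}L_1$ is not good at $1$, whereas $L^1_{01}L_1$ is good there by
(P). This is the reason for having two families.

\section{Combinatorial settings}\label{sec:comb}

\subsection{Lyndon words and the differential system}
Order the words in $0<1$ lexicographically, and write $|W|$ for the length of $W$.
A non-empty word is a \emph{Lyndon word} if it precedes each of its proper
non-empty suffixes. Put $[0]=X_0$ and $[1]=X_1$. For a longer Lyndon word put
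$[W]=[[U],[V]]$, where $W=UV$ and $V$ is the smallest such suffix. The $[W]$ form a
basis of the free Lie algebra $\Lie(X_0,X_1)\subset\Q\langle X_0,X_1\rangle$
\cite[Theorems 4.9 and 5.1]{Reu93}. Below, $U,V,W$ are always Lyndon words.

For $f\in\Lie(X_0,X_1)$, let $D_f$ be the derivation of $\Q\langle X_0,X_1\rangle$
with $D_fX_0=0$ and $D_fX_1=[X_1,f]$. Ihara's bracket is
$\{f,g\}=[f,g]+D_fg-D_gf$. For all $U,V$ define coefficients by
\[
\sum_Wa^W_{U,V}[W]=\{[U],[V]\},\qquad
\sum_Wb^W_{U,V}[W]=-D_{[U]}[V],
\]
and put $a'=-a$ and $b'=a+b$. The \emph{differential system}, for elements
$L^0_W,L^1_W$ of degree $1$ in a cdga, is
\begin{align}
\partial L^0_W=R^0_W&:=\sum_{U<V}a^W_{U,V}\,L^0_UL^0_V
+\sum_{U,V}b^W_{U,V}\,L^1_UL^0_V,\tag{ED$^0$}\label{ED0}\\
\partial L^1_W=R^1_W&:=\sum_{U<V}{a'}^W_{U,V}\,L^1_UL^1_V
+\sum_{U,V}{b'}^W_{U,V}\,L^1_UL^0_V.\tag{ED$^1$}\label{ED1}
\end{align}

\begin{rem}
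This is the system of \cite{Sou12}, where the coefficients are introduced as
follows. Fix $W$, and let $\alpha_{U,V}$, $\beta_{U,V}$, $\gamma_{U,V}$ be the
coefficients of $[W]$ in $[[U],[V]]$, $-D_{[V]}[U]$, $\{[U],[V]\}$. Treat the
$L^i_U$ as anticommuting symbols and put $C_U=L^0_U-L^1_U$. One then expands
\[
R^0_W=\sum_{U<V}\alpha_{U,V}L^0_UL^0_V+\sum_{U,V}\beta_{U,V}L^0_UC_V,\qquad
R^1_W=R^0_W-\sum_{U<V}\gamma_{U,V}C_UC_V .
\]
The first expansion gives
$a_{U,V}=\alpha_{U,V}+\beta_{U,V}-\beta_{V,U}=\gamma_{U,V}$ and
$b_{U,V}=\beta_{V,U}$. The second gives $a'=-a$ and $b'=a+b$.
\end{rem}

Only pairs with $|U|+|V|=|W|$ contribute to $R^i_W$. By definition $D_{X_1}=0$,
$D_{X_0}g=[g,X_0]$ and $D_gX_0=0$, and therefore $\{X_0,g\}=\{X_1,g\}=0$. So the
right-hand sides have the following shape.
\begin{itemize}
\item[(S)] Each product occurring in $R^i_W$ is either \emph{pure}, of the form
$L^i_UL^i_V$ with $|U|,|V|\geq2$, or \emph{mixed}, of the form $L^1_UL^0_V$ with
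$U\neq1$ and $V\neq0$.
\end{itemize}
In particular $L^0_0$ and $L^1_1$ occur in no right-hand side, and we take them to
be zero.

\subsection{The system as a zero-curvature equation}
Let $\N$ be any cdga over $\Q$. We work in $\N\otimes\Q\langle X_0,X_1\rangle$,
where the letters have degree $0$ and are killed by $\partial$. Commutators and
derivations are understood in the graded sense. Take elements $L^i_U\in\N^1$,
almost all zero, and put
\[
A_i=\sum_UL^i_U[U]\qquad(i=0,1).
\]
Let $\theta$ be the derivation of degree $1$ that vanishes on $\N$ and satisfies
\[
\theta X_0=[A_0,X_0],\qquad\theta X_1=[A_1,X_1].
\]

\begin{lem}\label{dictionary}
For $i=0,1$ we have $\sum_WR^i_W[W]=\theta A_i-A_i^2$.
\end{lem}

\begin{proof}
Put $D_i=\sum_UL^i_UD_{[U]}$. Then $\theta=[A_0,\,\cdot\,]+D_0-D_1$, because both
sides are derivations which kill $\N$ and agree on $X_0$ and $X_1$. As
$[A_0,A_0]=2A_0^2$, we get
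\begin{align*}
\theta A_0-A_0^2&=(A_0^2+D_0A_0)-D_1A_0,\\
\theta A_1-A_1^2&=-(A_1^2+D_1A_1)+([A_0,A_1]+D_0A_1).
\end{align*}
Since the $L^i_U$ anticommute,
\begin{align*}
A_i^2+D_iA_i&=\sum_{U<V}L^i_UL^i_V\,\{[U],[V]\},\\
-D_1A_0&=-\sum_{U,V}L^1_UL^0_V\,D_{[U]}[V],\\
[A_0,A_1]+D_0A_1&=\sum_{U,V}L^1_UL^0_V\,\bigl([[U],[V]]-D_{[V]}[U]\bigr).
\end{align*}
In the basis $[W]$, these three lines have coefficients $a$, $b$ and $a+b$.
\end{proof}

\begin{prop}\label{closed}
Let $p\geq2$. Suppose that elements $L^i_U\in\N^1$, given for $|U|<p$, satisfy
\eqref{ED0} and \eqref{ED1} in all lengths less than $p$. Then
$\partial R^0_W=\partial R^1_W=0$ for $|W|=p$.
\end{prop}

\begin{proof}
Put $L^i_U=0$ for $|U|\geq p$, and let $\nabla=\partial-\theta$. By Lemma
\ref{dictionary},
\[
F_i:=\nabla A_i+A_i^2=\sum_W(\partial L^i_W-R^i_W)[W].
\]
As $\nabla X_i=X_iA_i-A_iX_i$, the Leibniz rule gives
\begin{align}
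\nabla^2X_i&=[X_i,\nabla A_i]+(\nabla X_i)A_i+A_i(\nabla X_i)=[X_i,F_i],
\label{curvature}\\
\nabla F_i&=\nabla^2A_i+(\nabla A_i)A_i-A_i(\nabla A_i)=\nabla^2A_i+[F_i,A_i].
\label{bianchi}
\end{align}
By hypothesis, $F_0$ and $F_1$ contain only words of length at least $p$. The
square $\nabla^2$ of the odd derivation $\nabla$ is a derivation, and it kills
$\N$. By \eqref{curvature} it raises lengths by at least $p$. The Bianchi identity
\eqref{bianchi} now shows that
\[
\partial F_i=\theta F_i+\nabla^2A_i+[F_i,A_i]
\]
contains only words of length greater than $p$. But its part of length $p$ is
$-\sum_{|W|=p}(\partial R^i_W)[W]$.
\end{proof}

\section{Construction of algebraic cycles}\label{sec:cycles}

\subsection{Equidimensional cycles and their total spaces}

\begin{lem}\label{dimension}
If a cycle $Z$ on $\square^n_K$ is good, then $\ol Z$ is equidimensional, $Z$ is
admissible, and $\partial\ol Z=\ol{\partial Z}$.
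\end{lem}

\begin{proof}
We may assume that $Z$ is irreducible, of codimension $p$. A face $F$ is cut out by
$n-\dim F$ equations. So every component $C$ of $\ol Z\cap(\A^1\times F)$ has
dimension at least $\dim F-p+1$. Since $Z$ is good, $C$ does not lie in a closed
fiber. It therefore dominates $\A^1$, and its non-empty fibers have pure dimension
$\dim C-1$. Goodness then forces $\dim C-1=\dim F-p$. This proves the first two
assertions. It also shows that all components of $\partial\ol Z$ dominate $\A^1$,
so $\partial\ol Z$ is the closure of its generic fiber $\partial Z$.
\end{proof}

Fix $i\in\{0,1\}$, and let $I_i\subset\N_K$ be the subspace of good cycles with
empty fiber at $i$. The M\"obius transformation
\[
\varphi_i:\A^1_K\xrightarrow{\ \sim\ }\square^1_K,\qquad
t\longmapsto u=\frac{t-x}{t-i},
\]
sends $x$ to $0$ and $i$ to $\infty$. Its inverse is $t=i+(x-i)/(1-u)$. Given a
cycle $Z$ on $\square^n_K$, call the base coordinate of $\ol Z$ now $t$, and extend
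scalars from $\Q$ to $K$. Put
\[
H_i(Z)=(\varphi_i\times\mathrm{id})(\ol Z\otimes_\Q K),\qquad
h_i(Z)=\Alt H_i(Z).
\]
These are cycles on $\square^{n+1}_K$, of the same codimension as $Z$.

\begin{lem}\label{total}
If $Z\in I_i$ and $\partial Z=0$, then $h_i(Z)\in I_i$ and $\partial h_i(Z)=Z$.
\end{lem}

\begin{proof}
Let $p$ be the codimension of $Z$, and put $S=\Supp\ol Z$. As $1/(1-u)$ is regular
on $\square^1$, the set
\[
S'=\Bigl\{(x,u,z)\in\A^1\times\square^1\times\square^n:
\Bigl(i+\frac{x-i}{1-u},\,z\Bigr)\in S\Bigr\}
\]
is closed. It contains the support of $H_i(Z)$, hence also its closure. The fiber
of $S'$ at $x=i$ is $\square^1\times Z|_i=\emptyset$. Its fiber at any $c\neq i$ is
a copy of $S$ over $\ol\Q$. For a face $F$ of $\square^n$, this copy meets the
faces
\[
\square^1\times F,\qquad\{0\}\times F,\qquad\{\infty\}\times F
\]
in $S\cap(\A^1\times F)$, in $Z|_c\cap F$, and in $Z|_i\cap F$ respectively. The
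first two sets have dimension at most $\dim F-p+1$ and $\dim F-p$, and the third is
empty. So $H_i(Z)$ is good and has empty fiber at $i$. By Lemma \ref{dimension} it
is admissible, and thus $h_i(Z)\in I_i$.

On $H_i(Z)$, the face $u=0$ is the fiber of $\ol Z$ over the generic point $t=x$,
which is the cycle $Z$. The face $u=\infty$ is the fiber over $t=i$, which is
empty. The remaining faces are those of $\ol Z$, with their indices shifted by one.
Since $\partial\ol Z=\ol{\partial Z}$, we obtain
$\partial H_i(Z)=Z-H_i(\partial Z)=Z$. Now apply $\Alt$.
\end{proof}

\subsection{Cycles over $X$ attached to Lyndon words}
Let $j:X\to\A^1$ be the inclusion. Put $\Lc^1_0=j^*\ol{L_0}$ and
$\Lc^0_1=j^*\ol{L_1}$; up to $\Alt$ these are the graphs of $x$ and $1-x$. Parts
(1)--(3) below are \cite[Theorem 5.8]{Sou12}. Part (4) contains the non-vanishing
asserted in the introduction of that paper.

\begin{thm}\label{main}
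There are cycles $\Lc^i_W\in\N^{eq,\,1}_X(p)$, for $i\in\{0,1\}$ and for all Lyndon
words $W$ of length $p\geq2$, with the following properties.
\begin{enumerate}
\item Each $\Lc^i_W$ is the restriction to $X$ of a cycle
$\ol{\Lc^i_W}\in\N^{eq,\,1}_{\A^1}(p)$.
\item The support of $\ol{\Lc^i_W}$ has empty fiber at $x=i$.
\item The $\Lc^i_W$ satisfy \eqref{ED0} and \eqref{ED1} over $X$, and their
closures satisfy them over $\A^1$. There, every product that occurs lies in
$\N^{eq,\,2}_{\A^1}(p)$, even when one factor is $\ol{L_0}$ or $\ol{L_1}$.
\item For fixed $i$ and $p$, the $\Lc^i_W$ are linearly independent. In particular
they are non-zero.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(1)--(3)}]
We solve the system in $\N_K$, starting from the closed elements $L^1_0=L_0$ and
$L^0_1=L_1$. Let $p\geq2$. Suppose that it is solved in all lengths less than $p$,
with $L^i_U\in I_i\cap\N^1_K(|U|)$ for $2\leq|U|<p$. Let $|W|=p$.

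Every product occurring in $R^i_W$ lies in $I_i$, by (S) and (P). Indeed, a pure
product has both factors in $I_i$. In a mixed product, both factors are good at
every $c\neq0,1$, the first has empty fiber at $1$, and the second has empty fiber
at $0$. Thus $R^i_W\in I_i\cap\N^2_K(p)$. It is closed by Proposition \ref{closed}.
By Lemma \ref{total}, the cycle
\[
L^i_W:=h_i(R^i_W)
\]
lies in $I_i\cap\N^1_K(p)$ and has boundary $R^i_W$. This completes the induction.

Put $\ol{\Lc^i_W}=\ol{L^i_W}$ and $\Lc^i_W=j^*\ol{L^i_W}$. Property (2) is part of
the definition of $I_i$. By Lemma \ref{dimension}, the closures of $L^i_W$ and of
the products above are equidimensional, and $\partial\ol{L^i_W}=\ol{R^i_W}$. By
\eqref{closure}, this is the system over $\A^1$. Equidimensionality and the
equations persist on the open subset $X$.
\end{proof}

\subsection{Non-vanishing}

\begin{proof}[Proof of \textup{(4)}]
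It suffices to treat the generic fibers $L^i_W$. Call a cycle over $K$ \emph{free}
if every coordinate is transcendental over $K$ on each of its components. A
component of a product over a field dominates a component of each factor, so
products of free cycles are free.

By induction, $L^i_W$ is free for $|W|\geq2$. Indeed, each factor in $R^i_W$ is
free, or equal to $L_0$ or $L_1$. So $t$ and all the cube coordinates are
transcendental over $\Q$ on each component of $\ol{R^i_W}$. After extension of
scalars they are transcendental over $K$.

For $c\in K$ and a cycle $Z$ on $\square^n_K$, let $\rho_c(Z)$ be the part of $Z$
whose components lie in $\{u_1=c\}$, viewed as a cycle on $\square^{n-1}_K$. The
linear map $\rho_c$ kills free cycles. The four elements $x^{\pm1}$ and
$(1-x)^{\pm1}$ are distinct, and $G_{n-1}$ has index $2n$ in $G_n$. Hence, for a
free cycle $Z\in\N_K$ on $\square^{n-1}_K$,
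\[
\rho_x(L_0Z)=\rho_{1-x}(L_1Z)=\tfrac1{2n}Z,\qquad
\rho_x(L_1Z)=\rho_{1-x}(L_0Z)=0 .
\]

We now use induction on $p$, for both values of $i$ together. For $p=2$ we have
$\partial L^i_{01}=L_0L_1\neq0$, since the point $(x,1-x)$ has trivial stabilizer
in $G_2$. Let $p\geq3$. Let $\lambda$ be a linear form on the part of length $p$ of
$\Lie(X_0,X_1)$ such that $\sum_W\lambda([W])L^i_W=0$. We take the boundary and
separate the terms with a factor of weight $1$. For these terms $a=0$ and $b'=b$,
so for either $i$ we find that
\[
L_0\sum_{|V|=p-1}\lambda([X_0,[V]])\,L^0_V
\;+\;L_1\sum_{|V|=p-1}\lambda([X_1,[V]])\,L^1_V
\]
is a free cycle. Applying $\rho_x$ and $\rho_{1-x}$ shows that both sums vanish. By
the induction hypothesis, $\lambda$ kills all the brackets $[X_0,[V]]$ and
$[X_1,[V]]$. They span the part of length $p$, so $\lambda=0$.
\end{proof}

\subsection{Examples in weights $4$ and $5$}
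Expanding the definitions gives
\begin{align*}
\partial L^0_{0011}=\partial L^1_{0011}
&=L_0L^0_{011}+L^1_{001}L_1+L^1_{01}L^0_{01},\\
\partial L^0_{00101}&=L^0_{001}L^0_{01}-L^1_{0001}L_1,\\
\partial L^1_{00101}&=-L^1_{001}L^1_{01}+L^1_{001}L^0_{01}
-L^1_{01}L^0_{001}-L^1_{0001}L_1 .
\end{align*}
These agree with the formulas of \cite[\S5.3]{Sou12}.

\section{Concluding remarks}\label{sec:conclusion}

The inverses of $\varphi_0$ and $\varphi_1$ are $t=x/(1-u)$ and $t=(x-u)/(1-u)$.
These are the multiplication map and the twisted multiplication map along which
cycles are pulled back in \cite{Sou12}. The cycles of Theorem \ref{main} are
therefore the ones defined there. We have not discussed the quasi-finite variant
from the final section of that paper, although Proposition \ref{closed} holds in
any cdga.

In terms of formal series, the whole construction is the recursion
\[
A_i=L_{1-i}X_{1-i}+h_i(\theta A_i-A_i^2),\qquad\theta X_i=[A_i,X_i]
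\qquad(i=0,1),
\]
where $h_i$ acts on coefficients. It determines $A_0$ and $A_1$ length by length.
The involution $\sigma$ given by $x\mapsto1-x$ and $X_0\leftrightarrow X_1$
exchanges $L_0$ with $L_1$ and $h_0$ with $h_1$. It thus preserves the recursion,
and so $A_1=\sigma(A_0)$. Each of the two families is obtained from the other by
this symmetry.

\begin{thebibliography}{Sou13b}

\bibitem[AT10]{AT10}
A.~Alekseev and C.~Torossian, \emph{Kontsevich deformation quantization and flat
connections}, Comm. Math. Phys. \textbf{300} (2010), 47--64.

\bibitem[BK94]{BK94}
S.~Bloch and I.~Kriz, \emph{Mixed Tate motives}, Ann. of Math. \textbf{140} (1994),
557--605.

\bibitem[Che77]{Che77}
K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83}
(1977), 831--879.

\bibitem[FJ05]{FJ05}
H.~Furusho and A.~Jafari, \emph{Algebraic cycles and motivic generic iterated
integrals}, arXiv:math/0506370.

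\bibitem[GGL09]{GGL09}
H.~Gangl, A.~B. Goncharov and A.~Levin, \emph{Multiple polylogarithms, polygons,
trees and algebraic cycles}, Proc. Sympos. Pure Math. \textbf{80}, Part 2, Amer.
Math. Soc., 2009, 547--593.

\bibitem[Iha92]{Iha92}
Y.~Ihara, \emph{On the stable derivation algebra associated with some braid
groups}, Israel J. Math. \textbf{80} (1992), 135--153.

\bibitem[Jaf08]{Jaf08}
A.~Jafari, \emph{Algebraic cycles and motivic iterated integrals II},
arXiv:0806.4637.

\bibitem[Lev94]{Lev94}
M.~Levine, \emph{Bloch's higher Chow groups revisited}, Ast\'erisque \textbf{226}
(1994), 235--320.

\bibitem[Reu93]{Reu93}
C.~Reutenauer, \emph{Free Lie algebras}, London Math. Soc. Monographs (N.S.)
\textbf{7}, Oxford University Press, 1993.

\bibitem[Sou12]{Sou12}
I.~Soud\`eres, \emph{The cycle complex over $\PP^1$ minus $3$ points: toward
multiple zeta value cycles}, arXiv:1210.4653.

\bibitem[Sou13a]{Sou13a}
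I.~Soud\`eres, \emph{Multiple zeta value cycles in low weight}, arXiv:1302.2462.

\bibitem[Sou13b]{Sou13b}
I.~Soud\`eres, \emph{A relative basis for mixed Tate motives over the projective
line minus three points}, arXiv:1312.1849.

\bibitem[Tot92]{Tot92}
B.~Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory},
$K$-Theory \textbf{6} (1992), 177--189.

\end{thebibliography}
\end{document}
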